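\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The number of prime factors in arithmetic progressions\\ via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Meng's formulas for the summatory functions of $\omega(n)$ and $\Omega(n)$ twisted by a Dirichlet character. The proof differentiates a Laplace transform twice and applies Plancherel's theorem to the right of the critical line. It assumes only the Extended Riemann Hypothesis: the zeros may be multiple, and the central value may vanish. Under this hypothesis, an inequality conjectured by Greg Martin follows for a set of integers of natural density one. The method also gives Meng's theorem for the Selberg class.
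\end{abstract}

\section{Introduction and statement of results}

Write $\omega(n)$ for the number of primes dividing $n$, and $\Omega(n)$ for the number of prime powers dividing $n$. Both functions have average and normal order $\log\log n$, by the work of Hardy and Ramanujan \cite{HR}. To compare their sums over different residue classes, take a non-principal character $\chi$ modulo $q$ and put
\[
\psi_f(x,\chi):=\sum_{n\le x}\chi(n)f(n)\qquad(f=\omega\text{ or }\Omega).
\]
On numerical evidence, Greg Martin conjectured (see \cite{Meng}) that the non-principal character $\chi_{-4}$ modulo $4$ satisfies
\begin{equation}\label{martin}
\psi_\omega(x,\chi_{-4})<0\qquad\text{for all large }x.
\end{equation}

Meng \cite[Theorems 1 and 2]{Meng} explained this bias by formulas for $\psi_\omega$ and $\psi_\Omega$ in terms of the nontrivial zeros $\rho=\half+i\gamma$ of $L(s,\chi)$. He assumed the Extended Riemann Hypothesis (ERH) for Dirichlet $L$-functions, the simplicity of the zeros, and $L(\half,\chi)\ne0$. In this paper we prove his formulas by a simpler method, which needs only the first assumption. Let $a(\chi)$ be $1$ for real $\chi$ and $0$ for complex $\chi$, and set
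\[
M(x,\chi):=a(\chi)\left\{L(\half,\chi)\frac{\sqrt x}{\log x}+\bigl(2L(\half,\chi)-L'(\half,\chi)\bigr)\frac{\sqrt x}{\log^2x}\right\}.
\]

\begin{theorem}\label{thm1}
Assume the ERH. For $T_0\ge1$, define $\Sigma(x,T_0)$ by
\[
\psi_\omega(x,\chi)=-M(x,\chi)+\frac{\sqrt x}{\log^2x}\Biggl\{\sum_{|\gamma|\le T_0}\frac{L'(\rho,\chi)x^{i\gamma}}{\half+i\gamma}+\Sigma(x,T_0)\Biggr\}.
\]
Then, for every $\epsilon>0$,
\begin{equation}\label{goal}
\limsup_{Y\to\infty}\frac1Y\int_1^Y|\Sigma(e^y,T_0)|^2\,dy\ll_{q,\epsilon}\frac1{T_0^{1-\epsilon}}.
\end{equation}
\end{theorem}

For $\Omega$, the main term changes sign.

\begin{theorem}\label{thm2}
Assume the ERH. For $T_0\ge1$, define $\Sigma(x,T_0)$ by
\[
\psi_\Omega(x,\chi)=M(x,\chi)+\frac{\sqrt x}{\log^2x}\Biggl\{\sum_{|\gamma|\le T_0}\frac{L'(\rho,\chi)x^{i\gamma}}{\half+i\gamma}+\Sigma(x,T_0)\Biggr\}.
\]
Then \eqref{goal} holds for every $\epsilon>0$.
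\end{theorem}

Adding a linear independence hypothesis on the zeros, Meng concluded that the inequality in \eqref{martin} holds on a set of logarithmic density $1$. We do not prove \eqref{martin} in full, but the theorems yield the following without that hypothesis.

\begin{cor}\label{cor1}
Assume the ERH, and let $\mathcal E$ be the set of positive integers $N$ for which
\[
\psi_\omega(N,\chi_{-4})<0<\psi_\Omega(N,\chi_{-4})
\]
fails. Then $\sum_{N\in\mathcal E}1/N<\infty$. In particular, $\mathcal E$ has natural and logarithmic density $0$.
\end{cor}

The proof in \cite{Meng} builds on \cite{Meng-k} and on the work of Ford and Sneed \cite{FS}. It moves Perron's integral across the critical line, with a Hankel contour around every zero and a truncation height depending on $x$, and then estimates sums over pairs of zeros. We avoid all of these steps. The normalization in the theorems multiplies $\psi_f$ by $\log^2x$, which amounts to differentiating its Mellin transform twice. After this differentiation, the terms in the theorems correspond to the principal parts of a meromorphic function, and the logarithmic singularities that remain are negligible in $L^2$. One application of Plancherel's theorem on the line $\Re s=\half+\frac1Y$ then gives \eqref{goal}.

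The tools are classical. Parseval's formula is a standard way to bound an error term in mean square; see \cite[\S12.5]{Titch}, and Selberg \cite{Sel43} for its use with $\zeta'/\zeta$ near the critical line. Inserting a logarithmic weight before applying it is familiar from Hal\'asz \cite{Hal}. The decomposition \eqref{decomp} of the Dirichlet series is the one used in \cite{Meng}. The step from a mean square bound to an exceptional set of finite logarithmic measure follows Gallagher \cite{Gal}; Sheth \cite{Sheth} and Hayani \cite{Hay} have results in the same spirit for weighted prime races.

Section \ref{sec2} contains the complete proof of the results above. Section \ref{sec3}, which is not needed for them, applies the method to the Selberg class.

\section{Proof of Theorems}\label{sec2}

We assume the ERH, write $s=\sigma+it$ and $\tau=|t|+2$, and abbreviate $L(s)=L(s,\chi)$. Zeros are counted with multiplicity. The number $\epsilon>0$ is small and may change from line to line. Implied constants depend only on $q$ and $\epsilon$ unless we indicate otherwise. For $Y\ge2$ and $I\subseteq\R$, put
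\[
\delta=\frac1Y,\qquad \|h\|_I^2:=\delta\int_I|h(\half+\delta+it)|^2\,dt,\qquad \|h\|:=\|h\|_{\R}.
\]

\subsection{Preliminary lemmas}

We quote three textbook facts about $L$-functions.

\begin{lem}\label{lem1}
Let $\xi$ be a character modulo $q$, and let $\rho=\half+i\gamma$ run over the nontrivial zeros of $L(s,\xi)$. Put $E(\xi)=1$ if $\xi$ is principal and $E(\xi)=0$ otherwise.

1) There are $O(\log\tau)$ zeros with $|\gamma-t|\le1$.

2) For $\sigma\ge\half$,
\[
\frac{L'}{L}(s,\xi)=-\frac{E(\xi)}{s-1}+\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log\tau).
\]

3) If $\xi$ is non-principal, then $L^{(j)}(s,\xi)\ll\tau^\epsilon$ for $\sigma\ge\half$ and $j=0,1,2$.
\end{lem}

For 1) and 2), see \cite[Theorems 10.13 and 10.17, Lemmas 12.1 and 12.6]{MV}; the extra Euler factors of an imprimitive character contribute $O(1)$. Part 3) is the Lindel\"of bound, which follows from the ERH \cite[Corollary 5.20]{IK}. As usual, the functional equation and convexity extend it to $L(s,\xi)\ll\tau^{2\epsilon}$ for $\sigma\ge\half-\epsilon$, and Cauchy's estimate then bounds the derivatives.

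\begin{lem}\label{lem2}
For $\half<\sigma\le2$ and $u\in\R$, and uniformly in $Y$, we have
\[
\frac{L'}{L}(s)\ll\frac{\log\tau}{\sigma-\half},\qquad\quad \Bigl\|\frac{L'}{L}\Bigr\|_{[u,u+1]}\ll\log(|u|+2).
\]
\end{lem}

\begin{proof}
Apply parts 1) and 2) of Lemma \ref{lem1}. The first bound follows from $|s-\rho|\ge\sigma-\half$. The second follows from the triangle inequality, since only the zeros with $|\gamma-u|\le2$ occur and
\[
\Bigl\|\frac1{s-\rho}\Bigr\|^2=\int_\R\frac{\delta\,dt}{\delta^2+(t-\gamma)^2}=\pi.\qedhere
\]
\end{proof}

\begin{lem}\label{lem3}
Let $g$ be measurable on $(0,\infty)$, with $e^{-y}g(y)$ bounded. Suppose that
\[
\widehat g(s):=\int_0^\infty g(y)e^{-(s-1/2)y}\,dy\qquad(\sigma>\tfrac32)
\]
continues holomorphically to $\sigma>\half$, and that $\tau^{3/4}\widehat g(s)$ is bounded in each half-plane $\sigma\ge\sigma_0>\half$. Then
\[
\frac1Y\int_0^Y|g(y)|^2\,dy\le\frac{e^2}{2\pi}\,\|\widehat g\|^2 .
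\]
\end{lem}

\begin{proof}
By the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin}, a holomorphic function on $\sigma>\sigma_0$ whose $L^2$ norms on vertical lines are bounded has the form $\int_0^\infty h(y)e^{-(s-\sigma_0)y}dy$ with $h\in L^2(0,\infty)$. This applies to $\widehat g$ for every $\sigma_0>\half$. Uniqueness of the Fourier transform gives $h(y)=g(y)e^{-(\sigma_0-1/2)y}$ almost everywhere. Hence the integral defining $\widehat g$ converges absolutely, and represents $\widehat g$, throughout $\sigma>\half$. By Plancherel's theorem,
\[
\frac{e^{-2}}Y\int_0^Y|g(y)|^2\,dy\le\delta\int_0^\infty|g(y)|^2e^{-2\delta y}\,dy=\frac1{2\pi}\|\widehat g\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $\eta=-1$ if $f=\omega$ and $\eta=1$ if $f=\Omega$, and put $\kappa=\eta\,a(\chi)$. A small increase in $T_0$ does not change $\Sigma$, so we may suppose that no zero has $|\gamma|=T_0$.

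\medskip
\noindent\textit{The Dirichlet series.} For $\sigma>1$ we have $\sum_n\chi(n)f(n)n^{-s}=L(s)P(s)$, where $P(s)$ is the sum of $\chi(d)d^{-s}$ over primes $d$ if $f=\omega$, and over prime powers $d$ if $f=\Omega$. Comparing the terms with $d=p$ and $d=p^2$, we get
\begin{equation}\label{decomp}
P(s)=\log L(s)+\frac\eta2\log L(2s,\chi^2)+G(s),
\end{equation}
where the Dirichlet series $G$ converges absolutely for $\sigma>\frac13$. Since $E(\chi^2)=a(\chi)$, it follows that
\begin{equation}\label{Pprime}
P'(s)=\frac{L'}{L}(s)-\frac{\kappa/2}{s-\half}+K(s),
\end{equation}
with $K$ holomorphic for $\sigma>\frac13$. Lemma \ref{lem1} for $\chi^2$, applied at the point $2s$, gives $K(s)\ll\log\tau$ for $\sigma\ge\frac25$. By Cauchy's estimate, $K'(s)\ll\log\tau$ for $\sigma\ge\half$.

In particular, $P$ continues holomorphically to $\sigma>\half$. It is bounded for $\sigma\ge2$, so integrating \eqref{Pprime} from $2+it$ with Lemma \ref{lem2} gives
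\begin{equation}\label{Pbound}
P(s)\ll\log(1/\delta)\log\tau\qquad(\sigma\ge\half+\delta).
\end{equation}
Put $A(s)=L(s)/s$. By Lemma \ref{lem1},
\begin{equation}\label{Abound}
A(s),\ A'(s),\ A''(s)\ll\tau^{-1+\epsilon}\qquad(\sigma\ge\half).
\end{equation}

\medskip
\noindent\textit{The transform of the error term.} Let $g(y)=\Sigma(e^y,T_0)$, that is,
\[
g(y)=y^2e^{-y/2}\psi_f(e^y,\chi)-\kappa\bigl\{L(\half)y+2L(\half)-L'(\half)\bigr\}-\sum_{|\gamma|\le T_0}\frac{L'(\rho)}\rho e^{i\gamma y}.
\]
For $\sigma>1$ we have $\int_0^\infty\psi_f(e^y,\chi)e^{-sy}dy=A(s)P(s)$. Differentiating twice, we obtain
\begin{equation}\label{ghat}
\widehat g=(AP)''-Q=A''P+B-Q,
\end{equation}
where $B:=2A'P'+AP''$ and
\[
Q(s):=\kappa\left\{\frac{L(\half)}{(s-\half)^2}+\frac{2L(\half)-L'(\half)}{s-\half}\right\}+\sum_{|\gamma|\le T_0}\frac{L'(\rho)}{\rho\,(s-\rho)}.
\]
The function $g$ satisfies the hypotheses of Lemma \ref{lem3}. Indeed, $e^{-y}g(y)$ is bounded because $f(n)\ll\log n$. The required decay of $(AP)''$ follows from \eqref{Pbound}, \eqref{Abound} and Cauchy's estimate, and that of $Q$ is clear.

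By \eqref{Pprime}, $B$ is meromorphic for $\sigma>\frac13$. A term $r/(s-w)$ in $P'$ contributes to $B$ the function $2rA'(s)/(s-w)-rA(s)/(s-w)^2$, whose principal part at $w$ is
\[
r\left\{\frac{A'(w)}{s-w}-\frac{A(w)}{(s-w)^2}\right\}.
\]
Each zero gives such a term with $w=\rho$ and $r=1$, and there $A(\rho)=0$ and $A'(\rho)=L'(\rho)/\rho$. The only other one has $w=\half$ and $r=-\kappa/2$, and there $A(\half)=2L(\half)$ and $A'(\half)=2L'(\half)-4L(\half)$. These principal parts add when the points coincide. Their sum over $|\Im w|\le T_0$ is exactly $Q$. Therefore
\begin{equation}\label{bounded}
B-Q\ \text{ is bounded on the rectangle }\ \half\le\sigma\le1,\ |t|\le T_0.
\end{equation}

\medskip
\noindent\textit{The mean square.} Let $I=[-T_0,T_0]$ and $J=\R\setminus I$. By \eqref{ghat},
\[
\|\widehat g\|\le\|A''P\|+\|B-Q\|_I+\|Q\|_J+\|B\|_J .
\]
The first three terms tend to $0$ as $Y\to\infty$. For the first, \eqref{Pbound} and \eqref{Abound} give $\|A''P\|^2\ll\delta\log^2(1/\delta)$. The second is $O_{T_0}(\sqrt\delta)$ by \eqref{bounded}. So is the third, because $Q(s)\ll_{T_0}1/\tau$ for $|t|\ge T_0$.

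For the last term, we use the identity $L\cdot(L'/L)'=L''-L'\cdot(L'/L)$. Together with \eqref{Pprime}, \eqref{Abound} and part 3) of Lemma \ref{lem1}, it gives
\[
B(s)\ll\tau^{-1+\epsilon}\left(1+\Bigl|\frac{L'}{L}(s)\Bigr|\right)\qquad(\sigma>\half,\ |t|\ge1).
\]
Splitting $J$ into unit intervals and applying Lemma \ref{lem2}, we find that, uniformly in $Y$,
\[
\|B\|_J^2\ll\sum_{n\ge0}\frac{\log^2(T_0+n+2)}{(T_0+n)^{2-\epsilon}}\ll\frac1{T_0^{1-\epsilon}}.
\]
Lemma \ref{lem3} now gives \eqref{goal}, and both theorems are proved. \qed

\subsection{Proof of Corollary \ref{cor1}}

Take $\chi=\chi_{-4}$, so that $L(\half)=1-3^{-1/2}+5^{-1/2}-\cdots>0$. By the theorems with $T_0=1$, the function
\[
\Delta(y):=y^2e^{-y/2}\psi_f(e^y,\chi)-\eta L(\half)y
\]
satisfies $\int_Y^{2Y}|\Delta(y)|^2dy\ll Y$ for $Y\ge2$. If $\eta\psi_f(e^y,\chi)\le0$, then $|\Delta(y)|\ge L(\half)y$. Hence the set of such $y$ in $[Y,2Y]$ has measure $O(1/Y)$. Summing over $Y=2,4,8,\dots$, we see that the set of all such $y\geq0$ has finite measure. Each $N\in\mathcal E$ contributes to this set, for $f=\omega$ or for $f=\Omega$, the interval $[\log N,\log(N+1))$ of length at least $1/(2N)$. Thus $\sum_{N\in\mathcal E}1/N<\infty$. \qed

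\section{A general theorem in the Selberg class}\label{sec3}

Let $F$ be an entire function in the Selberg class \cite{Sel92}, with no zeros in $\sigma>\half$. We use the following standard properties. The series $\log F(s)=\sum_{n\ge2}b(n)n^{-s}$ has $b(n)\ll n^\theta$ for some $\theta<\half$. By the functional equation and the Phragm\'en--Lindel\"of principle, $F$ grows at most polynomially in vertical strips. The functional equation also places every zero with $\sigma>0$ on the critical line.

Fix an integer $k\ge1$, write $\log^kF(s)=\sum_nc(n)n^{-s}$, and put $S(x)=\sum_{n\le x}c(n)$. Let $m(\gamma)$ be the multiplicity of the zero $\rho=\half+i\gamma$, and let $\sum^*$ denote a sum over distinct zeros. Implied constants may depend on $F$ and $k$.

\begin{theorem}\label{thm3}
For $T_0\ge2$ and $x>e$, define $\Sigma(x,T_0)$ by
\[
S(x)=\frac{(-1)^kk\sqrt x}{\log x}(\log\log x)^{k-1}\Biggl\{\sideset{}{^*}\sum_{|\gamma|\le T_0}\frac{m(\gamma)^kx^{i\gamma}}{\half+i\gamma}+\Sigma(x,T_0)\Biggr\}.
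\]
Then
\[
\limsup_{Y\to\infty}\frac1Y\int_1^Y|\Sigma(e^y,T_0)|^2\,dy\ll\frac{(\log T_0)^{2k}}{T_0}.
\]
\end{theorem}

In \cite[Theorem 3]{Meng} this appears with the exponent $2k+2$ in place of $2k$, and with the Lindel\"of Hypothesis among the assumptions.

\subsection{Proof of Theorem \ref{thm3}}

We recall the lemmas of Jensen and Landau \cite[Lemmas 6.1 and 6.3]{MV}. If $h$ is holomorphic on $|z|\le1$ and $|h|\le e^V|h(0)|\ne0$ there, then $h$ has $O(V)$ zeros $z_j$ in $|z|\le\half$, and $h'(z)/h(z)=\sum_j(z-z_j)^{-1}+O(V)$ for $|z|\le\frac38$. Taking $h(z)=F(2+it+4z)$ and $V\ll\log\tau$, we obtain parts 1) and 2) of Lemma \ref{lem1} for $F$, with $E=0$ and $\half\le\sigma\le2$. Hence Lemma \ref{lem2} holds for $F$. As in \eqref{Pbound},
\[
U(s):=\frac{\log F(s)}{\log\delta}\ll\log\tau\qquad(\sigma\ge\half+\delta).
\]

Again we may suppose that no zero has $|\gamma|=T_0$, and we define $I$ and $J$ as before. For each $Y$, Lemma \ref{lem3} applies to
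\[
g(y)=\frac{(-1)^k\,y\,e^{-y/2}S(e^y)}{k(\log Y)^{k-1}}-\sideset{}{^*}\sum_{|\gamma|\le T_0}\frac{m(\gamma)^k}{\rho}e^{i\gamma y}.
\]
Differentiating $s^{-1}\log^kF(s)$ once, we find that
\[
\widehat g(s)=U^{k-1}\frac{F'}{sF}-U^{k-1}\frac{\log F}{ks^2}-\sideset{}{^*}\sum_{|\gamma|\le T_0}\frac{m(\gamma)^k}{\rho\,(s-\rho)}.
\]
The middle term has norm $O(\sqrt\delta\log Y)$. On $J$, the last term has norm $O_{T_0}(\sqrt\delta)$, while Lemma \ref{lem2} gives
\[
\Bigl\|U^{k-1}\frac{F'}{sF}\Bigr\|_J^2\ll\sum_{n\ge0}\frac{\log^{2k}(T_0+n)}{(T_0+n)^2}\ll\frac{(\log T_0)^{2k}}{T_0}.
\]
On $I$, the function $U$ is bounded uniformly in $Y$, and the first and last terms together equal
\[
\sideset{}{^*}\sum_{|\gamma|\le T_0}\frac{m(\gamma)}{\rho}\cdot\frac{U(s)^{k-1}-m(\gamma)^{k-1}}{s-\rho}+O_{T_0}(1).
\]
The substitution $t=\gamma+\delta u$ gives
\[
\Bigl\|\frac{U^{k-1}-m(\gamma)^{k-1}}{s-\rho}\Bigr\|_I^2=\int_{\gamma+\delta u\in I}\bigl|U(\rho+\delta+i\delta u)^{k-1}-m(\gamma)^{k-1}\bigr|^2\frac{du}{1+u^2}.
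\]
Since $\log F(s)=m(\gamma)\log(s-\rho)+O_\rho(1)$ near $\rho$ in $\sigma>\half$, we have $U(\rho+\delta+i\delta u)\to m(\gamma)$ for each fixed $u$. So the integral tends to $0$ by dominated convergence. Altogether, Lemma \ref{lem3} yields
\[
\limsup_{Y\to\infty}\frac1Y\int_0^Y|g(y)|^2\,dy\ll\frac{(\log T_0)^{2k}}{T_0}.
\]

Uniformly for $Y/2\le y\le Y$ we have $\log y\sim\log Y$, and so $\Sigma(e^y,T_0)=(1+o(1))g(y)+o(1)$. The same bound therefore holds for $\limsup\frac1Y\int_{Y/2}^Y|\Sigma(e^y,T_0)|^2dy$. Finally, $\Sigma(e^y,T_0)$ is bounded on bounded subsets of $(1,\infty)$, because $S(x)=0$ for $x<4$ when $k\ge2$. Summing over dyadic intervals completes the proof. \qed

\end{document}
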